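\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Thin jumps and convexity preserving models]{Thin jump distributions
and the linearity of convexity preserving models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a convexity preserving jump-diffusion model for several assets
with non-increasing volatilities has to be linear. Ekstr\"om and Tysk proved
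linearity when there are finitely many jump sizes and every diffusion
coefficient depends only on its own asset. Call a measure thin if it does not
dominate a positive multiple of Lebesgue measure on any interval. We show that
it suffices that one asset has a thin jump distribution and that one asset has
a diffusion volatility depending only on its own price. Thinness is the exact
threshold: for any jump distributions none of which is thin, there are
convexity preserving models with comparable jump distributions and strictly
decreasing volatilities.
\end{abstract}

\maketitle

\section{Introduction}
A pricing model for $n$ stocks is called convexity preserving when each convex
pay-off gives an option price which is convex in the current stock prices. The
property matters because it makes prices robust: starting from such a model, an
increase of the volatility or of the jump intensity raises the price of every
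convex claim, compare Theorem~2.2 in \cite{ET2}. One would therefore like to know
whether it is compatible with a common feature of stock price models, namely
that the volatility is higher at low prices than at high prices.

For one stock without jumps there is no conflict, since convexity is then always
preserved, see \cite{BGW}, \cite{EKJPS}, \cite{H} and, for a recent proof,
\cite{BLU}. For diffusions in several dimensions, necessary and sufficient
conditions are given in \cite{JT} and \cite{LM}. Sufficient conditions in the
presence of jumps can be found in \cite{BR}, \cite{BG}, \cite{ET1} and
\cite{Pa}. For $n\geq2$, Ekstr\"om, Janson and Tysk \cite{EJT} showed that
geometric Brownian motion is the only convexity preserving member of a large
class of diffusion models. Ekstr\"om and Tysk extended this to models with
jumps. Their Theorem~6.3 in \cite{ET2} states that a convexity preserving model
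with $n\geq2$ has linear coefficients, provided that
\begin{itemize}
\item[(a)] there are only finitely many jump sizes,
\item[(b)] for every $i$, the $i$th row of the diffusion matrix depends only on
time and on the $i$th stock price,
\item[(c)] no stock has a total volatility which increases with its own price,
unless that volatility is constant.
\end{itemize}
We know of no later improvement of this theorem. Condition (a) excludes every
jump distribution with a density, and the obvious question is whether it can be
removed.

In this paper we show that it cannot, and we find the exact condition on the
jump distributions of the individual stocks which can replace it. A measure is
\emph{thin} if there is no interval on which it dominates a positive multiple of
Lebesgue measure. Under weakened forms of (b) and (c) we prove that
\[\left\{\begin{array}{c}\mbox{Preservation of convexity}\\
\mbox{forces linearity}\end{array}\right\}\iff
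\left\{\begin{array}{c}\mbox{At least one stock has}\\
\mbox{a thin jump distribution}\end{array}\right\},\]
see Corollary~\ref{threshold} for the precise meaning. In the positive direction
(Theorem~\ref{main}), (a) and (b) need only be imposed on one stock each, and
(c) is replaced by a comparison of the volatility near zero and near infinity
along a single line. For instance, if one stock has no jumps and a volatility
depending only on its own price, then no structural assumption is needed on the
other $n-1$ stocks. Infinite jump activity and degenerate diffusion matrices are
allowed. In the negative direction (Theorem~\ref{counter}), every exponential
L\'evy model in our setting whose jump measure has a density bounded below on
some ball is a limit of convexity preserving models with strictly decreasing
volatilities.

The starting point is the idea, which goes back to \cite{JT}, of applying the
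generator to convex functions that are degenerate in some direction. From
Section~6 of \cite{ET2} we take the idea of flattening a test function at the
possible positions after a jump. The main new step in the positive direction is
that a thin stock lets us bend test functions, at no cost, in the direction of
that stock, and this gives information about all the others. The counterexamples
rest on an integral estimate for Hessians of convex functions.

The model and the main results are presented in Section~\ref{model}.
Section~\ref{necessary} contains the necessary conditions that we use, and
Section~\ref{diffusion} treats the diffusion part. Linearity is proved in
Section~\ref{thin} when one stock is thin, and in Section~\ref{separate} when
the stocks never jump together. The counterexamples are constructed in
Section~\ref{nonlinear}.

\section{The model and the main results}\label{model}

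Let $\R^n_+=(0,\infty)^n$, let $W$ be a Brownian motion of any finite dimension,
and let $(\mathcal E,m)$ be a standard Borel space with a $\sigma$-finite
measure. Let $N$ be a Poisson random measure on $[0,T]\times\mathcal E$ with
intensity $\lambda(t)\,dt\,m(dz)$, independent of $W$, and let $\tilde N$ be its
compensated version. The stock prices solve
\[dX=\beta(X(t-),t)\,dW+\int_{\mathcal E}\phi(X(t-),t,z)\,\tilde N(dt,dz).\]
Products, quotients and functions of vectors are taken coordinatewise. We write
$\one=(1,\dots,1)$, $e_i$ for the coordinate vectors, $x_{-i}$ for the
coordinates of $x$ other than $x_i$, and $\beta_i$ for the $i$th row of $\beta$.
The position after a jump and the relative jump are
\[Y=x+\phi(x,t,z),\qquad Z=Y/x.\]
The following standing assumptions hold with constants $D$ and $0<a<1<b$ and a
bounded function $\ell\in L^2(m)$.
\begin{itemize}
\item[(A1)] $\lambda\geq0$ is continuous and $\phi$ is measurable. The functions
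$\beta$ and $\phi(\cdot,\cdot,z)$ are continuous in $(x,t)$ and $C^2$ in $x$.
\item[(A2)] $|\beta_i(x,t)|\leq Dx_i$ and $|\beta(x,t)-\beta(y,t)|\leq D|x-y|$.
\item[(A3)] $a\leq Z_i\leq b$, $|Z_i-1|\leq\ell(z)$ and
$|\phi(x,t,z)-\phi(y,t,z)|\leq\ell(z)|x-y|$. Moreover,
$|D_x^2\phi|\leq C_K\ell(z)$ for $x$ in any compact set $K\subset\R^n_+$.
\end{itemize}
Then $X$ is a martingale in $\R_+^n$ with finite moments of all orders. The
models in \cite{ET2} are included, with $\mathcal E=[0,1]$ and $\ell$ constant.
The model is \emph{convexity preserving} if $E_{x,t}\,g(X(T_0))$ is convex in $x$
whenever $0\leq t\leq T_0\leq T$ and $g$ is convex and of at most polynomial
growth.

Put $A=\beta\beta^*$ and
\[c_{ij}=\frac{A_{ij}}{x_ix_j},\qquad J_i=\lambda\int(Z_i-1)^2\,dm,\qquad
\sigma_i=\sqrt{c_{ii}+J_i}.\]
We call $\sigma_i$ the \emph{total volatility} of the $i$th asset. The
\emph{jump measure} $\mu_{x,t}$ is the image of $\lambda(t)m$ under
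$Z(x,t,\cdot)$, restricted to $\R_+^n\setminus\{\one\}$. The \emph{jump
distribution} $\nu^i_{x,t}$ of the $i$th asset is the image of $\lambda(t)m$
under $Z_i(x,t,\cdot)$, restricted to $\R_+\setminus\{1\}$. It is not normalized.

\begin{definition}
A model is linear at time $t$ if $\mu_{x,t}$ and all $c_{ij}(x,t)$ are
independent of $x$. It is linear if this holds for all $t$.
\end{definition}

In a linear model $\log X$ has deterministic characteristics. By Theorem~II.4.15
in \cite{JS}, $X$ then has the same law as in a model with
$\beta_{ij}=x_i\gamma_{ij}(t)$ and $\phi_i=x_i\gamma_i(t,z)$. In general one
cannot ask for more, since $\beta$ may be rotated and the labels $z$ rearranged
in a way that depends on $x$.

\begin{definition}
A measure on $\R_+\setminus\{1\}$ is thin if there is no open interval on which
it dominates a positive multiple of Lebesgue measure. The $i$th asset is thin at
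time $t$ if $\nu^i_{x,t}$ is thin for every $x$.
\end{definition}

Every singular measure is thin. In particular, an asset with countably many jump
sizes, or with no jumps, is thin. We consider the following conditions at a
given time $t$.
\begin{itemize}
\item[(D)] For at least one $j$, the function $c_{jj}(\cdot,t)$ depends only on
$x_j$.
\item[(J)] At least one asset is thin.
\item[(V)] For each $i$ there is a line parallel to the $x_i$-axis along which
\[\limsup_{x_i\to0}\sigma_i(x,t)\geq\liminf_{x_i\to\infty}\sigma_i(x,t).\]
\end{itemize}
Condition (V) holds for non-increasing volatilities, and also for a smile whose
left wing is at least as high as its right wing.

\begin{theorem}\label{main}
Let $n\geq2$. A convexity preserving model which satisfies {\rm(D)}, {\rm(J)} and
{\rm(V)} at time $t$ is linear at time $t$.
\end{theorem}

This contains Theorem~6.3 in \cite{ET2}, as explained at the end of
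Section~\ref{thin}. An example in Section~\ref{diffusion} shows that (D) cannot
be omitted. The next result deals with (J).

\begin{theorem}\label{counter}
Let $n\geq2$ and $\ep\in(0,1)$. Consider a linear model with
$\beta_{ij}=\gamma_{ij}x_i$ for constants $\gamma_{ij}$, and with a
time-independent jump measure $\mu$ which dominates a positive multiple of
Lebesgue measure on some ball in $\R^n_+$. Then there are time-homogeneous
convexity preserving models with the same $\beta$ and with
\[(1-\ep)\mu\leq\mu_x\leq(1+\ep)\mu\qquad\mbox{for all }x,\]
of each of the following two kinds.
\begin{itemize}
\item[(i)] For every $i$, $\phi_i$ depends only on $(x_i,z)$, and $\sigma_i$ is a
strictly decreasing function of $x_i$.
\item[(ii)] The model is not linear, although all $\sigma_i$ are constant and any
$n-1$ of the assets have the same joint law as in the given linear model.
\end{itemize}
\end{theorem}

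If $\mu$ is finite and $(\gamma_{ij})$ is a non-singular $n\times n$ matrix, the
models that we construct satisfy all assumptions of Theorem~6.3 in \cite{ET2}
except the finiteness of the number of jump sizes.

\begin{corollary}\label{threshold}
Let $n\geq2$, and let $\nu_1,\dots,\nu_n$ be measures on $[a,b]\setminus\{1\}$
with $\int(r-1)^2\nu_i(dr)<\infty$. Consider the models which satisfy {\rm(D)}
and {\rm(V)} at all times and for which $C^{-1}\nu_i\leq\nu^i_{x,t}\leq C\nu_i$
for some $C$ and all $i$, $x$, $t$. All convexity preserving models in this class
are linear if and only if at least one $\nu_i$ is thin.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{main}. If no $\nu_i$ is thin, let $\mu'$ be a small
multiple of Lebesgue measure on a suitable product of intervals, so that its
marginals satisfy $\mu_i'\leq\nu_i$. Add to $\mu'$, for each $i$, the measure
$\nu_i-\mu'_i$ placed on the line through $\one$ parallel to $e_i$. The result is
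the jump measure of a linear model with jump distributions $\nu_i$, and
Theorem~\ref{counter}(i) applies.
\end{proof}

\section{Necessary conditions for preservation of convexity}\label{necessary}

In Sections~\ref{necessary}--\ref{separate} we assume that $n\geq2$ and that the
model is convexity preserving. We fix $t$ and suppress it in the notation. The
generator is
\[\M f(x)=\frac12\sum_{i,j}A_{ij}f_{x_ix_j}
+\lambda\int\big(f(Y)-f(x)-\phi\cdot\nabla f(x)\big)\,dm.\]
We say that a compact box $\Gamma\subset\R_+^n$ \emph{surrounds} a set $K$ if its
interior contains $xr$ for all $x\in K$ and $r\in[a,b]^n$. The following lemma is
a version of the LCP condition of \cite{JT} and \cite{ET2}. It requires no
regularity of option prices.

\begin{lemma}\label{segment}
Let $\Gamma$ surround a compact line segment $L$. If $f$ is $C^2$ and convex on
$\Gamma$ and affine on $L$, then $\M f$ is convex on $L$.
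\end{lemma}

\begin{proof}
Since $\M f$ is continuous in time we may assume $t<T$. Extend $f$ to a convex
Lipschitz function on $\R^n$ by taking the supremum of its tangent planes at
points of $\Gamma$. Then
\[x\mapsto h^{-1}\big(E_{x,t}f(X(t+h))-f(x)\big)\]
is convex on $L$, so it suffices to show that it tends to $\M f(x)$ as
$h\downarrow0$. Let $\tau$ be the exit time from a small ball around $x$ which is
surrounded by $\Gamma$. By Doob's inequality, $P(\tau\leq t+h)=O(h)$. On this
event the conditional expectation of $|X(t+h)-X(\tau)|$ at time $\tau$ is
$O(h^{1/2})$. Stopping at $\tau$ therefore changes $E_{x,t}f(X(t+h))$ by
$O(h^{3/2})$, and It\^o's formula for the stopped process gives the limit.
\end{proof}

In particular, suppose that $\lambda(t)>0$ and that $f$ is $C^2$ and convex on a
box surrounding $x$ and vanishes near $x$. Near $x$ we then have
$\M f=\lambda\int f(Y)\,dm$, and only a set of the form $\{\ell\geq c\}$, of
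finite measure, contributes. Differentiating twice in a direction $v$ gives
\begin{equation}\label{lcp}
\int\Big(D^2f(Y)[Y_v,Y_v]+\nabla f(Y)\cdot Y_{vv}\Big)\,dm\geq0,
\end{equation}
where $Y_v=\partial_vY$ and $Y_{vv}=\partial_v^2\phi$.

For $V\in\R^n$ let
\[L_Vu=\sum_{i,j}V_iV_jx_ix_ju_{x_ix_j}.\]
This is the second derivative at $x$ in the direction $v=Vx$, so $u$ is convex if
and only if $L_Vu\geq0$ for all $V$. The operator $L_V$ commutes with dilations
of the coordinates.

Let $\U_i$ be the class of bounded continuous functions $u$ on $\R^n_+$ such that,
for some $C$,
\begin{equation}\label{lip}
|u(x)-u(y)|\leq C|x-y|/x_i\qquad\mbox{whenever }x_i=y_i.
\end{equation}
By (A2) and (A3), $c_{ii}$ and $J_i$ belong to $\U_i$. For $u\in\U_i$ the limit
$u^+(x_i)=\lim_{x_{-i}\to0}u(x)$ exists, and
$|u(x)-u^+(x_i)|\leq C|x_{-i}|/x_i$. We say that $u$ has property (P$_i$) if
\[\lim_{x_i\to\infty}u(x)=\sup_{\R^n_+}u\qquad\mbox{for every }x_{-i}.\]

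\begin{lemma}\label{top}
Let $u\in\U_i$.
\begin{itemize}
\item[(i)] If $L_V(x_iu)\geq0$ for some $V$ with $V_i\neq0$, then $u^+$ is
non-decreasing.
\item[(ii)] If $u$ is convex in $x_{-i}$ and $u^+$ is non-decreasing, then $u$
has property {\rm(P$_i$)}.
\item[(iii)] If $u$ is convex in $x_{-i}$ and equals $\sup u$ on a line parallel
to the $x_i$-axis, then $u$ is constant. The second assumption holds if $u$ is
non-decreasing in $x_i$ and $\limsup_{x_i\to0}u=\sup u$ along the line.
\end{itemize}
\end{lemma}

\begin{proof}
As $\theta\to0$, $u(x_i,\theta x_{-i})\to u^+(x_i)$ locally uniformly. Under the
assumption in (i) we get $L_V(x_iu^+)\geq0$ in the sense of distributions. Thus
$x_iu^+(x_i)$ is convex. It tends to $0$ at $0$, and (i) follows.

A bounded convex function on $\R_+$ is non-increasing. In (ii) we therefore have
$u(x)\leq u^+(x_i)\leq u^+(\infty)$, while $u(x)-u^+(x_i)\to0$ as $x_i\to\infty$.
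Finally, a convex function which attains its maximum at an interior point is
constant, which gives (iii).
\end{proof}

\section{The diffusion part}\label{diffusion}

The next result extends the one in \cite{EJT}, where all assets are assumed to
depend only on their own prices.

\begin{proposition}\label{diff}
Assume that $c_{jj}$ depends only on $x_j$. Then $c_{jj}$ is non-decreasing, and
every $c_{ii}$ has property {\rm(P$_i$)}. If, for each $i$,
$\limsup_{x_i\to0}c_{ii}=\sup c_{ii}$ along some line parallel to the $x_i$-axis,
then all $c_{ik}$ are constant.
\end{proposition}

\begin{proof}
Let $\psi_\ep(s)=\ep\sqrt{\ep^2+s^2}-\ep^2$. This function is convex,
$\psi_\ep''(0)=1$ and $0\leq\psi_\ep(s)\leq\min(s^2/2,\ep|s|)$. Apply
Lemma~\ref{segment} to the convex functions $\psi_\ep(w\cdot y-r)$ and
$y_j\psi_\ep(y_i/y_j-r)$ on segments in their zero sets. As $\ep\to0$ the jump
part of $\M f$ tends to $0$ there, by dominated convergence. The first function
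gives that
\begin{equation}\label{D1}
w^*A(x)w\mbox{ is convex on every line orthogonal to }w.
\end{equation}
For the second, let $i\neq j$ and $d=c_{ii}+c_{jj}-2c_{ij}$, and let $x^\theta$
be $x$ with $x_i$ and $x_j$ multiplied by $\theta$. We get that
$\theta d(x^\theta)$ is convex in $\theta>0$. Since $d$ is bounded,
\begin{equation}\label{D2}
d(x^\theta)\geq d(x)\qquad\mbox{for }\theta\geq1.
\end{equation}
Taking $w=e_i$ in (\ref{D1}) shows that every $c_{ii}$ is convex in $x_{-i}$, and
hence non-increasing in each of these variables.

Fix $i\neq j$ and a vector $v$ with $v_j=0$. Use (\ref{D1}) with $w=e_j+\ep e_i$
and the direction $v-\ep v_ie_j$. Since $A_{jj}$ depends only on $x_j$, we obtain
$2\ep\,\partial_v^2A_{ij}+o(\ep)\geq0$ for both signs of $\ep$. Hence $A_{ij}$ is
affine in $x_{-j}$. As $|A_{ij}|\leq D^2x_ix_j$, it follows that $c_{ij}$ depends
only on $x_j$. Thus $d=c_{ii}+B(x_j)$, where $B=c_{jj}-2c_{ij}$ is bounded.

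Given $\theta>1$, the boundedness of $B$ yields a sequence $x_j\to0$ along which
$\limsup(B(\theta x_j)-B(x_j))\leq0$. Letting $x_{-i}\to0$ in this way in
(\ref{D2}), we get $c_{ii}^+(\theta x_i)\geq c_{ii}^+(x_i)$. By
Lemma~\ref{top}(ii), $c_{ii}$ has property (P$_i$). Let $\bar c=\sup c_{ii}$.

Now replace $(x_i,w_i)$ by $(Rx_i,w_i/R)$ in (\ref{D1}) and let $R\to\infty$. We
find that
\[\bar cx_i^2+2\ep x_ix_jc_{ij}(x_j)+\ep^2x_j^2c_{jj}(x_j)\]
is convex in the direction $e_j-\ep e_i$ for every $\ep$. The term of first order
in $\ep$ gives $(x_jc_{ij})''=0$, so $c_{ij}$ is constant. Letting $x_i\to\infty$
in (\ref{D2}) shows that $B$, and hence $c_{jj}$, is non-decreasing. In
particular $c_{jj}$ has property (P$_j$).

Under the last assumption of the proposition, $c_{jj}$ is constant. For $i\neq j$,
(\ref{D2}) then gives $c_{ii}(\theta x_i,x_{-i})\geq c_{ii}(x^\theta)\geq
c_{ii}(x)$ for $\theta\geq1$. By Lemma~\ref{top}(iii), $c_{ii}$ is constant.
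Every asset can now play the role of the $j$th one, so all $c_{ik}$ are constant.
\end{proof}

\begin{example}
Condition (D) cannot be omitted from Theorem~\ref{main}. Let
$h(x)=(1+x_1+\dots+x_n)^{-1}$ and
\[dX_i=X_i\big(h(X)\,dW_0+dW_i\big),\qquad i=1,\dots,n.\]
This model satisfies (A1)--(A3) and (J), and $\sigma_i^2=1+h^2$ is strictly
decreasing. To see that it is convexity preserving we approximate it by convexity
preserving Markov chains, a device used for instance in \cite{BR} and \cite{Pa}.
For $0<\ep<1$ let
\[K_\ep f(x)=\frac12\sum_\pm\big(1\pm\ep h(x)\big)
f\Big(\frac{x}{1\pm\ep h(x)}\Big).\]
If $f$ is convex, then $\sum_\pm(1\pm r)f(x/(1\pm r))$ is convex in $(r,x)$ and
even in $r$, hence non-decreasing for $0\leq r<1$. Since $h$ is convex, so is
$K_\ep f$. A step of the Markov kernel $K_\ep$ has mean zero and covariance
$xx^*\ep^2h^2/(1-\ep^2h^2)$. Follow each step by multiplication of the
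coordinates with independent symmetric factors $1\pm\ep$, and use the time step
$\ep^2$. These chains preserve convexity, their moments are bounded on $[0,T]$
uniformly for small $\ep$, and they converge weakly to $X$ by the diffusion
approximation theorem (Theorem~11.2.3 in \cite{SV}, applied to $\log X$).
\end{example}

\section{The case of one thin asset}\label{thin}

In this section the $n$th asset is thin. If $\lambda(t)=0$, then
Theorem~\ref{main} follows from Proposition~\ref{diff}. We therefore assume
$\lambda(t)>0$ and absorb this factor in $m$. All the integrands below that
vanish to first order at $Z=\one$ are, with their first two derivatives in $x$,
locally uniformly $O(\ell^2)$. This justifies differentiation under the integral
sign. Thinness is used only through the following lemma.

\begin{lemma}\label{approx}
Fix $x$, and let $h$ be continuous on a compact interval whose interior contains
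$x_n[a,b]$. There are continuous functions $h_k$, each vanishing near $x_n$, such
that
\[\int|h_k(Y_n)|\,dm\to0\qquad\mbox{and}\qquad
\int_{x_n}^r(h_k-h)\,ds\to0\mbox{ uniformly in }r.\]
If $h\geq0$, then $h_k\geq0$. If $h$ vanishes near $x_n$, then for large $k$ all
$h_k$ vanish on a common neighborhood of $x_n$.
\end{lemma}

\begin{proof}
Divide the interval into pieces $I$ of length at most $1/k$, with $x_n$ as a
point of division. For each $I$ there is a continuous probability density
$\psi_I$, supported in the interior of $I$, with $\int\psi_I(Y_n)\,dm\leq1/k$.
Indeed, otherwise the image of $m$ under $Y_n$ would dominate $1/k$ times
Lebesgue measure there. Take $h_k=\sum_I(\int_Ih\,ds)\psi_I$.
\end{proof}

We first treat the thin asset itself, following Theorems~6.1--6.3 in \cite{ET2}.

\begin{lemma}\label{self}
The function $x_nJ_n$ is convex. If $J_n$ is constant, then $Z_n$ is independent
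of $x$ for almost every $z$.
\end{lemma}

\begin{proof}
Fix $x$ and $v$. Let $0\leq h\leq1$ be continuous and vanish near $x_n$. Apply
(\ref{lcp}) to $f=g_k(y_n)$, where $g_k''=h_k$ and $g_k(x_n)=g_k'(x_n)=0$. Since
$Y_v$ is bounded, the first term tends to $0$, and we obtain
\[\int\Big(\int_{x_n}^{Y_n}h\,ds\Big)\partial_v^2\phi_n\,dm\geq0.\]
Letting $h\uparrow1$ away from $x_n$ gives $\int\phi_n\partial_v^2\phi_n\,dm\geq0$.
Consequently,
\[\partial_v^2(x_nJ_n)=\partial_v^2\int\frac{\phi_n^2}{x_n}\,dm
=2\int\Big(x_n(\partial_vZ_n)^2+\frac{\phi_n\partial_v^2\phi_n}{x_n}\Big)\,dm
\geq2x_n\int(\partial_vZ_n)^2\,dm.\]
This proves convexity. If $J_n$ is constant, then for almost every $z$ the
gradient of $Z_n$ vanishes on a countable dense set, and hence everywhere.
\end{proof}

In the next three results we assume that $Z_n$ is independent of $x$. We write
$x=(x',x_n)$, and similarly for other vectors. For $\kappa\in\R^{n-1}$ we put
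$Z_n^\kappa=(Z_n^{\kappa_1},\dots,Z_n^{\kappa_{n-1}})$ and
\[P(x,z)=(x'Z_n^\kappa,\,x'Z')\in\R_+^{n-1}\times\R_+^{n-1}.\]

\begin{proposition}\label{key}
Let $V=(\kappa,1)$, and let $\Omega$ be a ball with compact closure in $\R_+^n$.
There is a compact box $\Gamma'\subset\R_+^{2n-2}$ with the following property.
If $F(\xi,y')$ is $C^2$ and convex on $\Gamma'$, and $F$ and $\nabla F$ vanish at
$(x',x')$ for all $x\in\Omega$, then
\begin{equation}\label{keyineq}
L_V\int F(P(x,z))\,dm\geq0\quad\mbox{in }\Omega
\end{equation}
in the sense of distributions.
\end{proposition}

\begin{proof}
Let $\Gamma$ surround $\overline\Omega$, and let the interior of $\Gamma'$ contain
$(x'(y_n/x_n)^\kappa,y')$ for all $x\in\overline\Omega$ and $y\in\Gamma$.

Assume first that $F$ vanishes in a neighborhood of each point $(x',x')$,
$x\in\Omega$. Fix $x$, and let $v=Vx$ and $\xi_i(r)=x_i(r/x_n)^{\kappa_i}$ for
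$i<n$. Let $h_k^i$ be the functions given by Lemma~\ref{approx} for $h=\xi_i''$.
Let $\xi_i^k$ have the same value and slope as $\xi_i$ at $x_n$, and second
derivative $h_k^i$. Then $\xi^k\to\xi$ in $C^1$. Define $B_k$ by
\[B_k''=\sup_{\Gamma'}|\nabla F|\sum_{i<n}|h^i_k|,\qquad B_k(x_n)=B_k'(x_n)=0,\]
and put $f_k(y)=F(\xi^k(y_n),y')+B_k(y_n)$. For $w\in\R^n$ and
$\tilde w=(w_n\,d\xi^k/dy_n,\,w')$ we have
\begin{equation}\label{hess}
D^2f_k[w,w]=D^2F[\tilde w,\tilde w]
+\Big(\sum_{i<n}F_{\xi_i}h_k^i+B_k''\Big)w_n^2.
\end{equation}
Thus, for large $k$, $f_k$ is convex on $\Gamma$ and vanishes near $x$, and
(\ref{lcp}) applies. Since $Y_n=x_nZ_n$ is linear in $x$, the $n$th component of
$Y_{vv}$ is zero. The contribution of the last term in (\ref{hess}) tends to $0$
by Lemma~\ref{approx}. The remaining terms vanish outside a set $\{\ell\geq c\}$
which is independent of $k$, so dominated convergence applies to them. Moreover,
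\[\xi_i(Y_n)=x_iZ_n^{\kappa_i},\qquad
\xi_i'(Y_n)\,\partial_vY_n=\kappa_ix_iZ_n^{\kappa_i}
=\partial_v(x_iZ_n^{\kappa_i}).\]
The limit is therefore
\[\int\Big(D^2F(P)[P_v,P_v]+\nabla F(P)\cdot P_{vv}\Big)\,dm\geq0,\]
which is (\ref{keyineq}) at $x$.

In general, $0\leq F(P)\leq C\ell^2$. Let $\Theta_k$ be smooth, convex,
non-decreasing functions which vanish near $0$ and increase to the identity on
$[0,\infty)$. The first part applies to $\Theta_k\circ F$, and (\ref{keyineq})
follows by dominated convergence.
\end{proof}

Let $\G$ be the set of $C^2$ functions $g$ on $\R_+$ with $g(1)=g'(1)=0$. It
contains $q(r)=(r-1)^2$ and $\omega(r)=r\log r-r+1$. For $g\in\G$ put
\[R^i_g(x)=\int g(Z_i)\,dm,\]
so that $J_i=R^i_q$. Note that $R_g^i$ depends only on the restriction of $g$ to
$[a,b]$. For $i<n$ we also put
\[\rho_i(x)=\int(Z_i-1)\log Z_n\,dm.\]

\begin{lemma}\label{others}
Let $i<n$.
\begin{itemize}
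\item[(i)] If $g\in\G$ is convex on $[a,b]$, then $R^i_g$ has property
{\rm(P$_i$)}.
\item[(ii)] The function $\rho_i$ is constant, and $x_iR^i_\omega$ is convex.
\item[(iii)] If $\limsup_{x_i\to0}J_i=\sup J_i$ along some line parallel to the
$x_i$-axis, then $R^i_\omega$ is constant.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) we may assume that $g$ is convex on $\R_+$. For $s\in\R$ let
\[R_{g,s}(x)=\int Z_n^s\,g(Z_iZ_n^{-s})\,dm.\]
By (A3), $R_{g,s}\in\U_i$, and $R_{g,s}\to R_{g,0}=R^i_g$ uniformly as $s\to0$.
Proposition~\ref{key} with $F=\xi_ig(y_i/\xi_i)$ gives, by homogeneity in $V$,
\begin{equation}\label{tilt}
L_V(x_iR_{g,s})\geq0\qquad\mbox{whenever }V_n\neq0\mbox{ and }s=V_i/V_n.
\end{equation}
The case $s=0$ shows, by continuity in $V$, that $R_g^i$ is convex in $x_{-i}$.
For $s\neq0$, Lemma~\ref{top}(i) shows that $R_{g,s}^+$ is non-decreasing. The
same then holds for $s=0$, and (i) follows from Lemma~\ref{top}(ii).

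A direct computation gives
\begin{equation}\label{ent}
R_{\omega,s}=R^i_\omega-s\rho_i+\int(Z_n^s-1-s\log Z_n)\,dm,
\end{equation}
and the last term is independent of $x$. Hence (\ref{tilt}) reads
\begin{equation}\label{ent2}
L_V(x_iR^i_\omega)\geq\frac{V_i}{V_n}L_V(x_i\rho_i).
\end{equation}
Letting $V_n\to0$ from both sides, we get $L_V(x_i\rho_i)=0$ if $V_n=0$ and
$V_i\neq0$, and by continuity whenever $V_n=0$. Thus $x_i\rho_i$ is affine in
$x'$. Since $\rho_i$ is bounded, it depends only on $x_n$. But $\rho_i\in\U_i$,
and letting $x_i\to\infty$ in (\ref{lip}) shows that $\rho_i$ is constant. Now
(\ref{ent2}) gives (ii).

Finally, let $\Delta_g(x)=\lim_{r\to\infty}R^i_g(r,x_{-i})-R^i_g(x)$. This is
linear in $g$, and by (i) it is non-negative if $g$ is convex on $[a,b]$. Since
$q/(2a)-\omega$ is convex on $[a,b]$, we have
$0\leq\Delta_\omega\leq\Delta_q/(2a)$. The assumption in (iii) therefore implies
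that $\limsup_{x_i\to0}R^i_\omega=\sup R^i_\omega$ along the line. By (ii),
$R^i_\omega$ is non-decreasing in $x_i$ and convex in $x_{-i}$, so
Lemma~\ref{top}(iii) applies.
\end{proof}

It remains to control the joint distribution of the jumps. By
Theorem~\ref{counter}(ii), this is not a consequence of the individual
distributions being constant.

\begin{lemma}\label{joint}
If $R^i_\omega$ is constant for every $i<n$, then $\mu_x$ is independent of $x$.
\end{lemma}

\begin{proof}
Fix $\kappa$ and $V=(\kappa,1)$, and let
$\Phi(\xi,y')=\sum_{i<n}\xi_i\omega(y_i/\xi_i)$. By (\ref{ent}) and
Lemma~\ref{others}(ii), $\int\Phi(P)\,dm$ is linear in $x$. Thus equality holds
in (\ref{keyineq}) for $F=\Phi$. We take the first variation of this equality.

Let $g$ be smooth with compact support in $\R_+^{n-1}\setminus\{\one\}$, and put
$U=y'/\xi$ and $G=g(U)$. Fix $x_0$ and let $p_0=(x_0',x_0')$. Choose $r>0$ such
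that $G=0$ within distance $2r$ of $p_0$, and a small ball $\Omega$ around $x_0$
on which $|(x',x')-p_0|<r$. The function $\Xi(p)=((|p-p_0|^2-r^2)^+)^3$ is $C^2$
and convex. Along a line in $\Gamma'$ traversed with unit speed we have
\[\ddot\Phi=\sum_{i<n}\xi_i\dot U_i^2/U_i,\qquad
\ddot U_i=-2\dot U_i\dot\xi_i/\xi_i.\]
Hence there are constants $c,C>0$ such that, on the support of $G$ in $\Gamma'$,
\[\ddot\Phi\geq c|\dot U|^2,\qquad|\ddot G|\leq C|\dot U|,\qquad\ddot\Xi\geq c.\]
With $M=C^2/(4c^2)$ it follows that $\Phi+\ep G+M\ep^2\Xi$ is convex on $\Gamma'$
for every real $\ep$. By Proposition~\ref{key},
\[\ep L_V\int G(P)\,dm+M\ep^2L_V\int\Xi(P)\,dm\geq0\quad\mbox{in }\Omega.\]
Since $\ep$ and $x_0$ are arbitrary, the bounded $C^2$ function
\[R(x)=\int g(Z'Z_n^{-\kappa})\,dm\]
satisfies $L_VR=0$ on $\R_+^n$.

Now let $\kappa=se_i$ with $i<n$ and $s\neq0,1$. In the coordinates $\log x$ we
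have $L_V=\partial_V^2-\partial_{V^2}$, where $V=se_i+e_n$ and $V^2=s^2e_i+e_n$
are linearly independent. On each plane parallel to $e_i$ and $e_n$, the function
$R$ is thus a bounded solution of the heat equation on all of $\R^2$. By
Liouville's theorem it is independent of $x_i$ and $x_n$. As $g$ is arbitrary,
the image of $m$ under $Z'Z_n^{-\kappa}$ is, away from $\one$, independent of
$x_i$ and $x_n$. The same therefore holds for
\[\Psi(x,p)=\int\big(e^{\mathrm ip\cdot\log Z}-1-\mathrm ip\cdot\log Z\big)\,dm\]
whenever $p\in\R^n$ satisfies $p_n=-sp_i$. As $s$ varies these $p$ are dense, so
the statement holds for all $p$. Since $i<n$ is arbitrary, $\Psi$ is independent
of $x$. The uniqueness of the L\'evy--Khintchine representation (Theorem~8.1 in
\cite{S}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{diff}, every $c_{ii}$ has property (P$_i$). If $J_i$ also has
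property (P$_i$), then (V) implies that
\begin{equation}\label{both}
\limsup_{x_i\to0}c_{ii}=\sup c_{ii}\qquad\mbox{and}\qquad
\limsup_{x_i\to0}J_i=\sup J_i
\end{equation}
along some line parallel to the $x_i$-axis.

By Lemma~\ref{self}, $J_n$ is non-decreasing in $x_n$ and convex in $x'$. It
therefore has property (P$_n$) by Lemma~\ref{top}(ii), and it is constant by
(\ref{both}) and Lemma~\ref{top}(iii). By Lemma~\ref{self} again we may assume
that $Z_n$ is independent of $x$. Lemma~\ref{others}(i) now shows that
(\ref{both}) holds for all $i$. Lemmas~\ref{others}(iii) and \ref{joint} give
that $\mu_x$ is independent of $x$, and Proposition~\ref{diff} gives that all
$c_{ik}$ are constant.
\end{proof}

\begin{remark}
In Theorem~6.3 of \cite{ET2}, every asset is thin and every $\beta_i$ depends
only on $x_i$. Proposition~\ref{diff} and Lemma~\ref{self} then show that
$c_{ii}$ and $J_i$ are non-decreasing in $x_i$. The volatility assumption in that
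theorem thus makes both constant in $x_i$, and (V) holds. (It is immaterial that
the jump term is weighted by $\lambda^2$ there.) The conclusion follows in the
pointwise form given in \cite{ET2}. Indeed, at times when $\lambda(t)>0$,
Lemma~\ref{self} gives $\phi_i=x_i\gamma_i(t,z)$ for almost all $z$. Moreover, if
$\beta$ is square and non-singular, then $\beta_i/x_i$ has constant length and
constant scalar products with $n-1$ fixed independent vectors. It then takes at
most two values, and so it is constant.
\end{remark}

\section{The case of no simultaneous jumps}\label{separate}

In the models of Theorem~\ref{counter} the assets jump together. For
non-increasing volatilities this cannot be avoided, whatever the jump
distributions.

\begin{theorem}\label{nocojump}
Let $n\geq2$, and let the model be convexity preserving. Assume at time $t$ that
{\rm(D)} holds, and that for each $x$ and almost all $z$ at most one $\phi_i$ is
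non-zero. Assume also that each $\sigma_i$ is non-increasing along some line
parallel to the $x_i$-axis. Then the model is linear at time $t$.
\end{theorem}

\begin{proof}
As before we may take $\lambda(t)=1$. Fix $i$ and $k\neq i$, and let $g\in\G$ be
convex and vanish near $1$. Lemma~\ref{segment} with $f(y)=g(y_i/x_i)$ shows that
$R^i_g$ is convex in $x_{-i}$. Next, fix $x$ and a small $s\neq0$, and put
\[V=se_i+e_k,\qquad\xi(y_k)=x_i\big(1+s(y_k/x_k-1)\big),\qquad
f(y)=\xi(y_k)\,g\big(y_i/\xi(y_k)\big).\]
Consider the segment of points $\bar x=x+rVx$, $|r|\leq1/2$, on which
$\xi(\bar x_k)=\bar x_i$. For $s$ small, $f$ is convex on a box surrounding the
segment, and it vanishes near the segment. Consider a jump from $\bar x$. If
$Z_i\neq1$, then $Z_k=1$ and $f(Y)=\bar x_ig(Z_i)$. If $Z_i=1$, then
$Y_i/\xi(Y_k)=1+O(s)$ uniformly in $x$, so $f(Y)=0=g(Z_i)$ for $s$ small. Thus
$\M f=\bar x_iR^i_g$ on the segment, and Lemma~\ref{segment} gives
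$L_V(x_iR^i_g)\geq0$. By Lemma~\ref{top}, $R^i_g$ has property (P$_i$). By
uniform approximation of $R^i_g$, this property and the convexity in $x_{-i}$
hold for every $g\in\G$ which is convex on $[a,b]$.

Both $J_i$ and, by Proposition~\ref{diff}, $c_{ii}$ have property (P$_i$). Their
sum is non-increasing along a line, so both equal their suprema on that line.
Hence $J_i$ is constant by Lemma~\ref{top}(iii), and all the diffusion
coefficients $c_{ij}$ are constant by Proposition~\ref{diff}. For any $g\in\G$
the functions $Cq\pm g$ are convex on $[a,b]$ for large $C$. Thus both $R^i_g$
and $-R^i_g$ have property (P$_i$), so $R^i_g$ is constant. It follows that
$\nu^i_x$ is independent of $x$. Without simultaneous jumps these measures
determine $\mu_x$.
\end{proof}

\section{Non-linear convexity preserving models}\label{nonlinear}

We now prove Theorem~\ref{counter}. Multiplication by a random vector with a
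density preserves convexity with room to spare, except in some degenerate
directions. We measure this room, and we then choose a perturbation which is
small enough in those directions.

We use the coordinates $s=\log y$. Put $\partial_i=\partial/\partial s_i$ for
$1\leq i\leq n$ and $\partial_0=1-\sum_{i=1}^n\partial_i$. For
$U=(U_0,\dots,U_n)$ let $\partial_U=\sum_{i=0}^nU_i\partial_i$. Given a smooth
convex function $f$ on $\R_+^n$, let $u(s)=f(e^s)$ and
\[H(U,U')=(\partial_U\partial_{U'}-\partial_{UU'})u.\]
Since $\partial_{\one}$ is the identity, $H(\one,\cdot)=0$. If $U_0=0$, then
$H(U,U)=L_Uf(e^s)\geq0$. Thus $H$ is a positive semi-definite form on $\R^{n+1}$
at each point $s$. We write $1_S$ for the indicator vector of a set $S$ of
indices, and $\partial_S=\partial_{1_S}$.

\begin{lemma}\label{coercive}
Let $Q'$ be a compact subset of a bounded open cube $Q$. There is a constant $C$,
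depending only on $Q$ and $Q'$, such that
\[\int_{Q'}H(U,U)\,ds\leq C\Lambda^2\int_QH(V,V)\,ds\]
for all smooth convex $f$ and all $U,V\in\R^{n+1}$ which satisfy
\begin{equation}\label{sub}
|U_i-U_j|\leq\Lambda|V_i-V_j|,\qquad0\leq i,j\leq n.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha_0<\dots<\alpha_r$ be the distinct values of the $V_i$, and put
\[d_k=\alpha_k-\alpha_{k-1},\qquad S_k=\{i:V_i\geq\alpha_k\},\qquad
\mathcal N=\sum_{k=1}^rd_k^2H(1_{S_k},1_{S_k}).\]
A vector $U$ satisfying (\ref{sub}) is a multiple of $\one$ plus
$\sum_kb_k1_{S_k}$, with $|b_k|\leq\Lambda d_k$. Hence
\begin{equation}\label{HN}
H(U,U)\leq n\Lambda^2\mathcal N.
\end{equation}
For $i\neq j$, the definition of $H$ gives
\[(V_i-V_j)H(e_i,e_j)=\partial_iH(V,e_j)-\partial_jH(V,e_i).\]
Let $S=S_k$ and $d=d_k$. Since $H(\one,\cdot)=0$, we obtain
\begin{equation}\label{div}
d^2H(1_S,1_S)=-d^2\sum_{i\in S,\,j\notin S}H(e_i,e_j)
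=\sum_{i=0}^n\partial_iH(V,U^i).
\end{equation}
Here $U^i_j=d^2/(V_j-V_i)$ if exactly one of $i$ and $j$ lies in $S$, and
$U^i_j=0$ otherwise. In the first case $|V_j-V_i|\geq d$, and it follows that
each $U^i$ satisfies (\ref{sub}) with $\Lambda=1$. By (\ref{HN}) and the
Cauchy--Schwarz inequality, $|H(V,U^i)|\leq(n\mathcal NH(V,V))^{1/2}$.

Let $\zeta\in C_c^\infty(Q)$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ on $Q'$.
Multiply (\ref{div}) by $\zeta^2$, sum over $k$ and integrate by parts. This gives
\[\int\zeta^2\mathcal N\,ds\leq C\int\zeta\big(\mathcal NH(V,V)\big)^{1/2}ds.\]
Hence $\int\zeta^2\mathcal N\,ds\leq C^2\int_QH(V,V)\,ds$, and (\ref{HN})
finishes the proof.
\end{proof}

Fix a bounded open cube $Q$ and a non-negative function $\chi\in C_c^\infty(Q)$,
not identically zero. For a non-empty set $I\subset\{1,\dots,n\}$ let
\[P_I=\prod_{S\subset\{1,\dots,n\},\ S\cap I\neq\emptyset}
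\partial_S(\partial_S-1),\qquad k_I=P_I^*\chi,\]
where $P_I^*$ is the formal adjoint of $P_I$.

\begin{proposition}\label{kernel}
There is a $\delta>0$ with the following property. Let $\eta$ be a smooth
function of $(x_i)_{i\in I}$ whose derivatives of order at most two with respect
to $\log x$ are bounded by $\delta$ in absolute value. Then
\[Kf(x)=\int_Qf(xe^s)\big(1+\eta(x)k_I(s)\big)\,ds\]
is convex for every convex function $f$ on $\R_+^n$.
\end{proposition}

\begin{proof}
By mollification in $s$ we may assume that $f$ is smooth. Fix $x$ and
$V\in\R^n$, and put $V_0=0$. Let $H$ be the form belonging to $y\mapsto f(xy)$,
and let
\[\mathcal H=\int_QH(V,V)\,ds,\qquad G(x)=\int f(xe^s)k_I(s)\,ds.\]
With $\partial_V$ acting on functions of $x$ through $\log x$, we have
\begin{equation}\label{LK}
L_VKf=\int_Q(1+\eta k_I)H(V,V)\,ds+2\,\partial_V\eta\,\partial_VG+G\,L_V\eta.
\end{equation}
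Let $M=\max_{i\in I}|V_i|$. Then $|\partial_V\eta|\leq C\delta M$ and
$|L_V\eta|\leq C\delta M^2$. Here and below, $C$ depends only on $Q$ and $\chi$.
We claim that
\begin{equation}\label{claim}
M^2|G|+M|\partial_VG|\leq C\mathcal H.
\end{equation}
Given this, (\ref{LK}) is at least $(1-C\delta)\mathcal H$, which is non-negative
for small $\delta$.

To prove (\ref{claim}) we may assume that $M>0$ and, changing the sign of $V$ if
necessary, that $V_i=M$ for some $i\in I$. There is an open subinterval of
$[0,M]$ of length $M/n$ which contains none of the $V_j$. Let $S$ be the set of
indices $j$ for which $V_j$ lies above this subinterval. Then $i\in S$ and
$0\notin S$, so $\partial_S(\partial_S-1)$ is a factor of $P_I$. Moreover, the
vectors $M1_S$ and $V1_S$ satisfy (\ref{sub}) with $\Lambda=n+1$.

Let $\chi_S$ be obtained from $\chi$ by applying the adjoints of the remaining
factors of $P_I$. Then
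\[G=\int\chi_SH(1_S,1_S)\,ds,\qquad
\partial_VG=\int\chi_S\,\partial_VH(1_S,1_S)\,ds.\]
Lemma~\ref{coercive} gives $M^2|G|\leq C\mathcal H$. For the second integral we
use the identity
\[\partial_VH(1_S,1_S)=(\partial_S-1)H(V,1_S)+H(V1_S,1_S),\]
which follows from the definition of $H$. After an integration by parts,
\[M|\partial_VG|\leq C\int_{\operatorname{supp}\chi}
\big(|H(V,M1_S)|+|H(V1_S,M1_S)|\big)\,ds.\]
By the Cauchy--Schwarz inequality and Lemma~\ref{coercive}, this is at most
$C\mathcal H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Choose $Q$ and $\theta>0$ such that $\mu\geq n\theta\pi$, where $\pi$ is the
image of Lebesgue measure on $Q$ under $s\mapsto e^s$. For $p\in\R^n$,
\begin{equation}\label{mom}
\int k_Ie^{p\cdot s}\,ds=\prod_{S\cap I\neq\emptyset}p_S(p_S-1)
\int\chi e^{p\cdot s}\,ds,\qquad p_S=\sum_{j\in S}p_j.
\end{equation}
This vanishes for $p=0$ and for $p=e_j$. Thus the perturbation in $K$ changes
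neither the total mass nor the mean jump.

We next write $K$ in terms of a jump size function. Let $i\in I$. Since
$\partial_i$ is a factor of $P_I$, we have $k_I=\partial_i\Theta$ for some
$\Theta\in C_c^\infty(Q)$. For real $\eta$ of small modulus, the map
$s\mapsto s+\eta\Theta(s)e_i$ is a diffeomorphism of $Q$ with Jacobian
$1+\eta k_I$. Its inverse $\Sigma(\eta,\cdot)$ is smooth in both arguments with
bounded derivatives. It changes only the $i$th coordinate, and it maps Lebesgue
measure to $(1+\eta k_I)\,ds$. Hence $K$ corresponds to the labels $z\in Q$ and
the relative jumps
\[Z(x,z)=\exp\Sigma(\eta(x),z).\]
Only $Z_i$ depends on $x$, and (A1) and (A3) hold if $x_i\nabla_x\eta$ is bounded.

Let $\lambda=1$. Let the label space consist of $n$ copies of $Q$, each with
$\theta$ times Lebesgue measure, together with a part on which the jumps are
linear with jump measure $\mu-n\theta\pi$. On each copy of $Q$ we use relative
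jumps of the form just described. For small $\delta$ the bounds on $\mu_x$ in the
theorem hold.

Such a model is convexity preserving. Indeed, the jumps with labels in the copies
of $Q$ occur at the times of a Poisson process, and by (\ref{mom}) their
compensator is linear in $x$. Between these times $X$ is therefore multiplied by
a random vector which is independent of the starting point, and this operation
preserves convexity. At each of these times an operator $|Q|^{-1}K$ is applied.
Conditionally on the times and on the copies to which they belong, the option
price is thus convex by Proposition~\ref{kernel}, and so is its expectation.

For (i), take $I=\{i\}$ and $\eta=\delta/(1+x_i)$ on the $i$th copy. Then $\phi_i$
depends only on $(x_i,z)$. By (\ref{mom}) with $p=0$, $e_i$ and $2e_i$,
\[J_i(x)=\int(r_i-1)^2\mu(dr)+\frac{\theta\delta}{1+x_i}\int k_{\{i\}}e^{2s_i}\,ds,\]
and the last integral is positive. Hence $\sigma_i$ is strictly decreasing.

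For (ii), take $I=\{1,\dots,n\}$ and a small non-zero $\eta\in C_c^\infty(\R_+^n)$
on one copy, and $\eta=0$ on the others. By (\ref{mom}), $k_I\neq0$, so $\mu_x$
depends on $x$. On the other hand, the integral of $k_I$ with respect to any one
variable vanishes. The logarithms of any $n-1$ assets therefore have the same
deterministic characteristics as in the linear model, and hence the same law. In
particular, all $\sigma_i$ are constant.
\end{proof}

\begin{remark}
If $\mu$ is finite, then the normalized label measure is the image of Lebesgue
measure on $[0,1]$ under a measurable map. The models above can then be written
with labels in $[0,1]$, as in \cite{ET2}.

Corollary~\ref{threshold} settles the linearity question in terms of the jump
distributions of the individual assets. Theorem~\ref{nocojump} shows that the
dependence between the jumps can also force linearity. We do not characterize the
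joint jump measures for which this happens.
\end{remark}

\end{document}
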